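\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\mev}{\textrm{ MeV}}
\newcommand{\gev}{\textrm{ GeV}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Discerning the two $K_1(1270)$ poles in weak decays without a model of the production vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chiral unitary approach predicts two poles for the $K_1(1270)$. The weak decay tests proposed so far, such as $D^0\to\pi^+VP$, compare $K^*\pi$ and $\rho K$ mass distributions computed with an assumed production vertex. We remove this assumption. If the two channels saturate unitarity, two samples of $\tau$ or semileptonic $D$ decays with different $K^*\pi$--$\rho K$ interference phases give the ratio $S_{11}/T_{12}$ in closed form, for arbitrary energy dependent vertices. This ratio fixes the $K^*\pi\to\rho K$ transition probability, and we prove that this line shape has exactly the resonance poles that couple to both channels. The mass distributions alone can always be reproduced with one pole. We also derive an inequality that counts the $K$-matrix poles below a chosen mass without any input on the $K_1(1400)$, and we evaluate it for the chiral amplitude in the limit of narrow vector mesons.
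\end{abstract}

\maketitle

\section{Introduction}

The quark model has two strange axial-vector mesons below $1.5\gev$, identified with the $K_1(1270)$ and the $K_1(1400)$ \cite{isgur}. In the chiral unitary approach, axial-vector resonances arise instead from the interaction of a vector meson $V$ with a pseudoscalar $P$ \cite{lutz,roca}. The $K_1(1270)$ then corresponds to two poles, one coupled mainly to $K^*\pi$ and the other to $\rho K$ \cite{roca,geng}. Their origin in the Weinberg-Tomozawa interaction is discussed in Ref.~\cite{xie}.

Wang, Roca and Oset proposed to separate the poles in $D^0\to\pi^+VP$ \cite{wang}. They found that each pole dominates one mass distribution, and that the interference with the tree level term distorts both peaks. The idea was extended to $D^+\to\nu e^+VP$ \cite{wang2} and $\bar B\to J/\psi VP$ \cite{dias}, and femtoscopic signatures were studied in Ref.~\cite{femto}. BESIII has performed an amplitude analysis of $D\to\bar K\pi\pi e^+\nu$ \cite{bes1}, and reads the mass found in $D\to\bar K\omega e^+\nu$ as support for two poles \cite{bes2}. These tests depend on how the meson pair is produced. The same difficulty is known from diffractive data, which can be fitted with two $K_1(1270)$ poles or with one pole and a suitable production background \cite{daum,geng}.

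In the present work we eliminate the vertex. The useful fact is that $K^*\pi$ and $\rho K$ both end in $K\pi\pi$, so their interference can be measured. We start from the coupled channel form of Watson's theorem \cite{watson,suzuki,lesniak,oller}, which is normally used to constrain production amplitudes once the scattering matrix is given. We write it as a linear sum rule for incoherent samples and solve it for the scattering amplitude. We then show that the result retains the poles and can be used to count states. To our knowledge the inversion and the tests built on it are new. The counting uses Loewner matrices, a standard tool of rational interpolation \cite{loewner,mayo}.

\section{$VP$ amplitudes in the chiral unitary approach}
\label{sec:VP}

We label by $1,\dots,5$ the $I=1/2$, $s$-wave channels $K^*\pi$, $\rho K$, $\omega K$, $\phi K$ and $K^*\eta$. Without the polarization factor, the amplitude of Refs.~\cite{geng,wang} is $T=-(1+VG)^{-1}V$, with
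\begin{equation}
V_{ij}=-\frac{C_{ij}}{8f^2}\left[3s-\Sigma_i-\Sigma_j-\frac{\Delta_i\Delta_j}{s}\right].
\label{eq:V}
\end{equation}
Here $\Sigma_i=M_i^2+m_i^2$ and $\Delta_i=M_i^2-m_i^2$ contain the vector and pseudoscalar masses. The nonzero coefficients are $C_{11}=C_{22}=-2$, $C_{12}=1/2$, $C_{13}=C_{35}=\sqrt3/2$, $C_{14}=C_{45}=-\sqrt{3/2}$ and $C_{25}=-3/2$. The diagonal matrix $G$ contains the loop function of Eq.~(3) of Ref.~\cite{geng}, multiplied by $1+q_i^2/3M_i^2$. For $f=115\mev$, $a(\mu)=-1.85$ and $\mu=900\mev$, the poles are at $(1195-i123)\mev$ and $(1284-i73)\mev$ when the vector meson widths are included. For zero widths they are at $(1199-i126)\mev$ and $(1271-i1)\mev$ \cite{geng}.

Below the $\omega K$ threshold, $1278\mev$, the last three channels ($c$) are closed. Eliminating them leaves for the first two ($o$) the real symmetric kernel
\begin{equation}
W=V_{oo}-V_{oc}G_c(1+V_{cc}G_c)^{-1}V_{co}.
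\label{eq:W}
\end{equation}
From now on matrices are $2\times2$, and
\begin{equation}
T=-(1+WG)^{-1}W,\qquad \im G_i=-\rho_i .
\label{eq:T}
\end{equation}
The phase space $\rho_i$ includes the folding with the vector meson spectral function, so $\rho_2$ extends below the nominal $\rho K$ threshold.

Equation~\eqref{eq:T} with an arbitrary real symmetric $W(s)$ is the general solution of two channel unitarity. The next section uses only this form, with $W_{12}\neq0$. The chiral kernel enters again in Sec.~\ref{sec:results}.

The matrix $S=1-2i\sqrt\rho\,T\sqrt\rho$ is parametrized as usual by $S_{jj}=\eta e^{2i\delta_j}$ and $S_{12}=i\sqrt{1-\eta^2}\,e^{i(\delta_1+\delta_2)}$. With
\begin{equation}
D(G_1,G_2)=1+W_{11}G_1+W_{22}G_2+G_1G_2\det W,
\end{equation}
Eq.~\eqref{eq:T} gives $T_{12}=-W_{12}/D(G_1,G_2)$ and $S_{11}=D(G_1^*,G_2)/D(G_1,G_2)$. The quantity that we shall extract is
\begin{equation}
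Z\equiv\frac{S_{11}}{T_{12}}=-\frac{D(G_1^*,G_2)}{W_{12}}.
\label{eq:Z}
\end{equation}
Since $|S_{11}|^2+4\rho_1\rho_2|T_{12}|^2=1$, it determines
\begin{gather}
|T_{12}|^2=\frac{1}{|Z|^2+4\rho_1\rho_2},\qquad \eta=|Z\,T_{12}|,\nonumber\\
\delta_1-\delta_2=\arg Z \pmod\pi .
\label{eq:obs}
\end{gather}

\section{Formalism for weak decays into $VP$}

\subsection{Tree level production}

The hadronization of an $s\bar u$ pair gives two flavor structures, $(VP)_{31}$ and $(PV)_{31}$ in the notation of Ref.~\cite{wang}. With weights $\alpha$ and $\beta$, the vertex for $\bar K^*\pi$ and $\rho\bar K$ is $h=\sqrt{3/2}\,(\alpha,-\beta)$. Reference~\cite{wang} takes $\alpha=\beta$ constant. We let both components of $h$ be arbitrary functions of $s$ and of all other variables of the reaction. The effect of the closed channels on the vertex is included in $h$.

After rescattering, the production amplitudes are
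\begin{equation}
F=(1+TG)h=(1+WG)^{-1}h .
\label{eq:F}
\end{equation}
Consider a decay in which $K\pi\pi$ is the whole hadronic final state, such as $\tau\to K\pi\pi\nu$ or $D\to\bar K\pi\pi\ell\nu$. To first order in the weak interaction, and neglecting electromagnetic corrections, unitarity and time reversal give $F=(1-2iT\rho)F^*$ for each helicity amplitude \cite{watson,lesniak}. By Eq.~\eqref{eq:T} we have $1-2iT\rho=(1+WG)^{-1}(1+WG^*)$. The condition therefore says that $h$ is real.

This reality, up to a phase common to both channels, is all that we assume about production. In $D^0\to\pi^+VP$ it holds for the mechanism of Ref.~\cite{wang} in which the $\pi^+$ is a spectator. In that reaction it is an approximation.

\subsection{$VP$ final state interaction}

We call a sample any set of events at fixed $s$, summed over helicities and other production variables with nonnegative weights. A partial wave analysis of its $1^+$ component measures
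\begin{equation}
N_i=\rho_i\langle|F_i|^2\rangle,\qquad c=\langle F_1^*F_2\rangle .
\end{equation}
No reference wave is needed, and the normalization of the sample will cancel.

From Eq.~\eqref{eq:F}, $h_1=(1+W_{11}G_1)F_1+W_{12}G_2F_2$ and $h_2=W_{12}G_1F_1+(1+W_{22}G_2)F_2$. Hence
\begin{align}
h_1^*h_2={}&W_{12}G_1(1+W_{11}G_1^*)|F_1|^2\nonumber\\
&+W_{12}G_2^*(1+W_{22}G_2)|F_2|^2\nonumber\\
&+(1+W_{11}G_1^*)(1+W_{22}G_2)F_1^*F_2\nonumber\\
&+W_{12}^2G_1G_2^*F_1F_2^* .
\end{align}
In the imaginary part, the last two terms combine into $\im[D(G_1^*,G_2)F_1^*F_2]$. Averaging over the sample,
\begin{equation}
\im\langle h_1^*h_2\rangle=-W_{12}\left[\im(Zc)-N_2+N_1\right].
\label{eq:identity}
\end{equation}
Every sample with real vertices thus obeys
\begin{equation}
\im(Zc)=N_2-N_1 .
\label{eq:sumrule}
\end{equation}

The converse also holds. Let $R=\langle FF^\dagger\rangle$ be any positive semidefinite matrix satisfying Eq.~\eqref{eq:sumrule}. By Eq.~\eqref{eq:identity}, $(1+WG)R(1+WG)^\dagger$ is real and positive semidefinite. It is then a sum of two terms $hh^T$ with real $h$. Two scattering amplitudes with the same $Z$ therefore allow the same values of $N_1$, $N_2$ and $c$. At a given energy, $Z$ is all the vertex independent information that these observables contain.

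This shows what the mass distributions can tell by themselves. Using $|c|^2\le N_1N_2/\rho_1\rho_2$ and $|Z|^2=4\rho_1\rho_2\eta^2/(1-\eta^2)$, Eq.~\eqref{eq:sumrule} can be solved for $c$ if and only if
\begin{equation}
|N_2-N_1|\le\eta\,(N_1+N_2).
\label{eq:range}
\end{equation}
This is the known restriction on two channel rates \cite{suzuki}. Now take a single state, $W=v(s)gg^T$, with constant real $g$ and $x=g_1/g_2$. Then $|T_{12}|\le|x|/(x^2\rho_1+\rho_2)$, and so $1-\eta^2\le4x^2\rho_1/\rho_2$. On a closed interval with $\rho_2>0$, any two positive continuous spectra satisfy Eq.~\eqref{eq:range} for small enough $x$. They are then reproduced exactly by one state and a real vertex. Different peak positions in $K^*\pi$ and $\rho K$ indicate two poles only if the vertex is restricted.

\subsection{The scattering amplitude from two samples}

Equation~\eqref{eq:sumrule} is linear in $Z$. Take two samples $a$ and $b$, and write $d=N_2-N_1$. If $\im(c_a^*c_b)\ne0$, the unique solution of the two sum rules is
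\begin{equation}
\boxed{\;Z=\frac{d_b\,c_a^*-d_a\,c_b^*}{\im(c_a^*c_b)}\;}
\label{eq:main}
\end{equation}
as one checks by substitution. Together with Eq.~\eqref{eq:obs}, this gives the inelasticity, the phase difference and $|T_{12}|^2$ with its absolute normalization. The tree level term, its interference with the resonances and all form factors have dropped out.

The samples only need different interference phases, modulo $\pi$. For a coherent sample, $F_2/F_1$ is a M\"obius function of $h_2/h_1$ and lies on the circle defined by Eq.~\eqref{eq:sumrule}. The origin is inside this circle, so a line through the origin meets it twice. For a given first vertex, the condition thus fails for at most two values of $h_2/h_1$ in the second.

A natural pair is $\tau$ decay and semileptonic $D$ decay. In the $SU(3)$ limit the axial current in $\tau$ decay selects $\alpha=-\beta$, while the $c\to s$ transition allows both structures. Different helicities or $q^2$ ranges of one decay can also be used.

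If the two sum rules have errors $\epsilon_a$ and $\epsilon_b$, Eq.~\eqref{eq:main} gives
\begin{equation}
|\delta Z|\le\frac{|\epsilon_a||c_b|+|\epsilon_b||c_a|}{|\im(c_a^*c_b)|}.
\label{eq:error}
\end{equation}
A third sample tests the assumptions. In particular, by Eq.~\eqref{eq:identity}, the sum rule in $D^0\to\pi^+VP$ tests whether the pion is a spectator.

\subsection{Poles of the measured line shape}

A production amplitude can miss a pole when the vertex does not excite it. We now show that the measured $|T_{12}|^2$ cannot.

Continue $T$ from the physical region into the lower half plane, along a path on which the $\rho_i$ are analytic. The function $\bar T(s)=T(s^*)^*$ is there the amplitude on the physical sheet, which has no complex poles. The measured line shape continues to $T_{12}\bar T_{12}$, so each of its poles is a pole of $T$.

Conversely, let $T\simeq gg^T/(s-s_p)$ with $g_1g_2\neq0$. We must exclude $\bar T_{12}(s_p)=0$. Unitarity reads
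\begin{equation}
TB=\bar T,\qquad B=1+2i\rho\bar T,
\label{eq:TB}
\end{equation}
and the regularity of $\bar T$ requires $g^TB(s_p)=0$. If $\bar T_{12}(s_p)=0$, then $B(s_p)$ is diagonal. Since both components of $g$ are nonzero, $B(s_p)=0$. Thus $2i\rho\bar T(s_p)=-1$, and $\bar T(s_p)$ has rank two. But Eq.~\eqref{eq:TB} at $s_p$ then gives $\bar T(s_p)=gg^TB'(s_p)$, which has rank at most one. This is a contradiction.

Hence every simple resonance pole coupled to both channels is a pole of the measured function, and there are no poles other than those of $T$. This holds for any width of the $\rho$.

\subsection{Counting the states}
\label{sec:count}

Locating poles requires an analytic continuation, so it is useful to have tests on the real axis. We write $T=-(1+K\bar G)^{-1}K$ with $\bar G_1=-i\rho_1$ and $\bar G_2=\gamma-i\rho_2$. Here $\gamma$ is $\re G_2$ minus its value at the $\rho K$ threshold. Equation~\eqref{eq:Z} becomes
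\begin{equation}
ZK_{12}+1+\bar G_1^*K_{11}+\bar G_2K_{22}+\bar G_1^*\bar G_2\det K=0 .
\label{eq:linear}
\end{equation}

For a single state, $K=v(s)gg^T$, the imaginary part gives
\begin{equation}
\im Z=-x\rho_1+\rho_2/x ,
\label{eq:one}
\end{equation}
with constant $x$, whatever the mass, the width and the function $v(s)$. Two energy bins test this relation.

For $k$ states, $K=\sum_{n=1}^k g_ng_n^T/(m_n^2-s)$, multiply Eq.~\eqref{eq:linear} by $\prod_n(m_n^2-s)$. The quantities $1$, $K_{ij}$ and $\det K$ become real polynomials of degrees at most $k$, $k-1$ and $k-2$. They have $5k$ coefficients in total, and each bin gives two real homogeneous linear equations for them. For the conventional pair $K_1(1270)$ and $K_1(1400)$, the $10\times10$ determinant formed from any five bins must therefore vanish.

We can also leave the heavier states completely free. Suppose that
\begin{equation}
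K(s)=z(s)\left[K_0+\sum_n\frac{g_ng_n^T}{m_n^2-s}\right].
\label{eq:class}
\end{equation}
The $g_n$ are real, the number of poles is arbitrary, and $K_0$ is any constant positive semidefinite, that is attractive, background. The function $z>0$ is specified in advance. The standard $K$-matrix has $z=1$, and $z=s-s_0$ imposes a chiral zero.

Assume that at some energies $s_j$ we know real vectors $e_j$ and $w_j$ with $K(s_j)e_j=w_j$. Choose a squared mass $t$, let $u(s)=(t-s)/z(s)$, and define
\begin{align}
M_{jk}&=\frac{u_j\,w_j\cdot e_k-u_k\,w_k\cdot e_j}{s_j-s_k}\qquad(j\neq k),\nonumber\\
M_{jj}&=u_j\,(w_j'\cdot e_j-w_j\cdot e_j')+u_j'\,w_j\cdot e_j ,
\label{eq:M}
\end{align}
where primes denote $d/ds$. Since $K$ is symmetric, $M_{jk}$ is the divided difference of $uK$ taken between $e_j$ and $e_k$. Using $(t-s)/(m^2-s)=1+(t-m^2)/(m^2-s)$, we find
\begin{equation}
M_{jk}=\sum_n(t-m_n^2)\,y_{nj}y_{nk}-e_j^TK_0e_k ,
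\end{equation}
with $y_{nj}=g_n\cdot e_j/(m_n^2-s_j)$.

The background and all poles above $t$ contribute negative semidefinite matrices. On the subspace orthogonal to the vectors $y_n$ of the poles below $t$, the quadratic form $M$ is thus nonpositive. Consequently, \emph{the number of poles of $K$ below $t$ is at least the number of positive eigenvalues of $M$}. For two energies with $M_{11},M_{22}>0$, having at most one state below $t$ requires
\begin{equation}
r\equiv\frac{|M_{12}|}{\sqrt{M_{11}M_{22}}}\ge1 .
\label{eq:r}
\end{equation}
If $t$ lies below the $K$-matrix pole of the $K_1(1400)$, neither its couplings nor those of heavier states need to be known.

It remains to obtain $e$ and $w$. Where $\rho_2$ is negligible, define $Y=\re Z$ and $X=\im Z/\rho_1$. The real and imaginary parts of Eq.~\eqref{eq:linear} give $Y=-(1+\gamma K_{22})/K_{12}$ and $X=-(K_{11}+\gamma\det K)/K_{12}$. These are equivalent to $Ke=w$ with
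\begin{equation}
e=(Y,\gamma),\qquad w=(X,-1).
\label{eq:ew}
\end{equation}
The matrix $M$ then follows from Eq.~\eqref{eq:main} alone.

For finite $\rho_2$, the imaginary part of $(1+K\bar G)T=-K$ gives $e_i=\im(\bar G_iT_{i1})$ and $w_i=-\im T_{i1}$. These vectors depend on $Z$ and on the phase $\delta_2$, which Eq.~\eqref{eq:main} does not supply. One must then measure that phase against a reference wave, or verify $r<1$ over its allowed range.

\subsection{Additional channels}

Three effects modify two channel unitarity.

First, the $K^*$ and $\rho$ bands overlap. Let $\psi_1$ and $\psi_2$ be the isobar functions of the $K\pi\pi$ state, including the rescattering of the pairs \cite{mikha}. They satisfy $\psi_i=S_0\psi_i^*$, where $S_0$ is the symmetric unitary operator of the pair interactions. Their Gram matrix $\Gamma_{ij}=\psi_i^\dagger\psi_j$ is therefore real. If the remaining interaction acts in these two waves, $S=S_0-2i\sum\psi_iT_{ij}\psi_j^T$, Watson's theorem becomes $F=(1-2iT\Gamma)F^*$. A real rotation diagonalizes $\Gamma$. Equations~\eqref{eq:sumrule} and \eqref{eq:main} hold in the rotated basis, with the eigenvalues of $\Gamma$ in place of the $\rho_i$.

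Second, further waves may be observed, such as $K^*\pi$ in $d$-wave. For any number of flux normalized amplitudes, $A=SA^*$ implies $SR^T=RS$, where now $R=\langle AA^\dagger\rangle$. If $S'$ solves the same linear equations for all samples, then $S'S^{-1}$ commutes with every $R$. When these matrices have no common invariant subspace, Schur's lemma gives $S'\propto S$. The samples then determine the full $S$-matrix up to one phase.

Third, an open channel such as $\omega K$ may be unobserved. Then $A_o=S_oA_o^*+\sigma A_u^*$, where $A_u$ contains the unobserved amplitudes and $\sigma\sigma^\dagger=1-S_oS_o^\dagger$. Use the Takagi factorization $S_o=U\,\mathrm{diag}(\eta_1,\eta_2)\,U^T$, with $U$ unitary and $\eta_1\le\eta_2$, and set $p=U^\dagger A_o$. The rows of $U^\dagger\sigma$ are orthogonal, so
\begin{equation}
p_i-\eta_ip_i^*=\sqrt{1-\eta_i^2}\;b_i,\qquad |b|\le|A_u| .
\end{equation}
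The imaginary part gives $|\im p|\le\kappa|A_u|$, with $\kappa^2=(1-\eta_1)/(1+\eta_1)$. Hence $|\im(p_1^*p_2)|\le\kappa|A_o||A_u|$.

The matrix $\hat S=UU^T$ is symmetric and unitary, and differs from $S_o$ by $1-\eta_1$ in norm. With $\varepsilon$ the antisymmetric unit matrix, $A_o^T\varepsilon\hat SA_o^*=-2i\det U\,\im(p_1^*p_2)$. Writing out the left side and averaging over the sample, we obtain
\begin{equation}
\sqrt{1-\hat\eta^2}\,\left|\im(\hat Zc)-N_2+N_1\right|\le2\kappa\sqrt{(N_1+N_2)N_u}\,.
\end{equation}
Here $\hat\eta$ and $\hat Z$ belong to $\hat S$, and $N_u$ is the unobserved yield. The correction is of second order in the small amplitudes for producing the extra channel and for scattering into it. It enters Eq.~\eqref{eq:error} as $\epsilon$.

\section{Results}
\label{sec:results}

We first estimate how the two poles appear in $|T_{12}|$. A pole of mass $M_p$ and width $\Gamma_p$ contributes $|g_1g_2|/M_p\Gamma_p$ at its peak. The couplings of Ref.~\cite{geng}, which include the vector meson widths, give $|g_1g_2|=12.8\gev^2$ for the lower pole and $6.8\gev^2$ for the higher one. The two contributions are $44$ and $36$. Both poles thus enter one measurable curve with similar strength, independently of the reactions chosen.

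\begin{table}[t]
\caption{The five channel chiral amplitude for zero vector meson widths. The rows $G_i$, $\rho_1$, $\gamma$, $Y$, $\gamma'$ and $Y'$ are multiplied by $10^3$. Derivatives are in GeV$^{-2}$.}
\label{tab:Z}
\begin{tabular}{|c|rrrr|}
\hline
$\sqrt s$ (GeV) & 1.10 & 1.15 & 1.20 & 1.25\\
\hline
$\re G_1$ & $-14.466$ & $-14.038$ & $-13.581$ & $-13.109$\\
$\rho_1$ & 5.042 & 6.716 & 8.070 & 9.234\\
$G_2$ & $-7.855$ & $-8.854$ & $-10.226$ & $-12.560$\\
$W_{11}$ & 30.20 & 38.94 & 48.76 & 60.42\\
$W_{12}$ & $-8.023$ & $-9.448$ & $-10.634$ & $-11.218$\\
$W_{22}$ & 36.87 & 44.92 & 53.98 & 64.43\\
\hline
$Y$ & 48.94 & 27.73 & 12.76 & 1.690\\
$X$ & 2.737 & 2.566 & 2.163 & 1.168\\
$\gamma$ & 7.960 & 6.961 & 5.589 & 3.255\\
$Y'$ & $-232.0$ & $-153.0$ & $-105.9$ & $-78.6$\\
$X'$ & $-0.786$ & $-2.305$ & $-4.860$ & $-13.94$\\
$\gamma'$ & $-7.96$ & $-9.96$ & $-13.91$ & $-28.49$\\
\hline
$\arg Z$ & $16^\circ$ & $32^\circ$ & $54^\circ$ & $81^\circ$\\
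\hline
\end{tabular}
\end{table}

Table~\ref{tab:Z} follows from direct evaluation of Eqs.~\eqref{eq:V}, \eqref{eq:W} and \eqref{eq:Z} for zero vector meson widths. No parameter is fitted. The masses of $\pi$, $K$, $\eta$, $\rho$, $\omega$, $K^*$ and $\phi$ are $138$, $496$, $547$, $775$, $782$, $894$ and $1019\mev$. The derivatives are analytic, except for the slowly varying $\phi K$ and $K^*\eta$ loops, for which we use finite differences. In this limit $\rho_2=0$ at all four energies, and $\arg Z$ is the $K^*\pi$ phase shift.

For a single state, Eq.~\eqref{eq:one} requires $X$ to be constant. In the chiral amplitude it falls from $2.74$ to $1.17$.

Next we compare the phase with the conventional picture. Take the $K_1(1270)$ and $K_1(1400)$ with their Breit-Wigner parameters, which corresponds to $\gamma=0$ in Eq.~\eqref{eq:linear}. Below both masses $K$ is positive semidefinite, and for any $\rho_2$
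\begin{equation}
\frac{\im Z}{\re Z}=\frac{\rho_1K_{11}-\rho_2K_{22}}{1+\rho_1\rho_2\det K}\le\rho_1K_{11}.
\end{equation}
The right side is the sum over both states of $m\,\Gamma_{K^*\pi}\,\rho_1(s)/[\rho_1(m^2)(m^2-s)]$, which we evaluate with $\rho_1\propto q_1/\sqrt s$. We use masses of $1253$ and $1403\mev$ and $K^*\pi$ widths of $19$ and $174\mev$, the latter being the full width \cite{pdg}. The upper limits on the phase are $10^\circ$, $16^\circ$ and $26^\circ$ at $1.10$, $1.15$ and $1.20\gev$. The chiral values are $16^\circ$, $32^\circ$ and $54^\circ$.

Finally we apply Eq.~\eqref{eq:r}, with $t=(1.35\gev)^2$, $z=1$ and the energies $1.10$ and $1.25\gev$. Equations~\eqref{eq:M} and \eqref{eq:ew} give
\begin{equation}
M=10^{-3}\begin{pmatrix}234&33.9\\33.9&11.6\end{pmatrix},\qquad r=0.65 .
\end{equation}
The pairs $(1.15,1.25)$ and $(1.10,1.20)\gev$ give $r=0.76$ and $0.91$. Data following the chiral amplitude would therefore exclude every standard $K$-matrix with a single pole below $1.35\gev$. The exclusion holds for any mass and couplings of that pole, any heavier states, any constant attractive background and any real production vertices.

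These numbers have three limitations. First, much of the margin comes from the rise of the chiral kernel with energy. If the alternative is given a chiral zero, $z=s-0.8\gev^2$, the first pair of energies yields $r\simeq0.99$. The inequality is then of little practical use, and one must constrain the $K_1(1400)$, as in the comparison of phases. Second, the inequality counts poles of $K$, whereas the poles of $T$ follow from the continuation of $|T_{12}|^2$. Third, Table~\ref{tab:Z} refers to narrow vector mesons. At the physical $\rho$ width $\delta_2$ is not negligible near $1.25\gev$, and we have not evaluated its effect on $\arg Z$ or $r$. Equations~\eqref{eq:main} and \eqref{eq:one}, the five bin determinant and the result on the poles of $|T_{12}|^2$ do not use the narrow width limit.

\section{Summary}

We have freed the weak decay test of the two $K_1(1270)$ poles from the model of the production vertex. The $K^*\pi$ and $\rho K$ mass distributions alone cannot distinguish one pole from two. Their interference, measured in two samples, gives $S_{11}/T_{12}$ through Eq.~\eqref{eq:main}, and at a given energy the two yields and their interference contain no further vertex independent information.

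The resulting $K^*\pi\to\rho K$ line shape is absolutely normalized and is not distorted by the tree level term. It contains every resonance pole coupled to both channels. The same ratio provides real axis tests of the number of states, including tests that allow for the $K_1(1400)$. We have not analyzed data. The measurement required is that of the two $1^+$ yields and their complex interference term, in bins of the $K\pi\pi$ mass, in $\tau$ and semileptonic $D$ decays.

\begin{thebibliography}{99}
\bibitem{isgur} S.~Godfrey and N.~Isgur, Phys.\ Rev.\ D {\bf 32}, 189 (1985).
\bibitem{lutz} M.~F.~M.~Lutz and E.~E.~Kolomeitsev, Nucl.\ Phys.\ A {\bf 730}, 392 (2004).
\bibitem{roca} L.~Roca, E.~Oset and J.~Singh, Phys.\ Rev.\ D {\bf 72}, 014002 (2005).
\bibitem{geng} L.~S.~Geng, E.~Oset, L.~Roca and J.~A.~Oller, Phys.\ Rev.\ D {\bf 75}, 014017 (2007).
\bibitem{xie} J.~M.~Xie, J.~X.~Lu, L.~S.~Geng and B.~S.~Zou, arXiv:2307.11631.
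\bibitem{wang} G.~Y.~Wang, L.~Roca and E.~Oset, arXiv:1907.09188.
\bibitem{wang2} G.~Y.~Wang, L.~Roca, E.~Wang, W.~H.~Liang and E.~Oset, arXiv:2002.07610.
\bibitem{dias} J.~M.~Dias, G.~Toledo, L.~Roca and E.~Oset, arXiv:2102.08402.
\bibitem{femto} J.~M.~Xie {\it et al.}, arXiv:2511.14380.
\bibitem{bes1} M.~Ablikim {\it et al.} [BESIII Collaboration], arXiv:2503.02196.
\bibitem{bes2} M.~Ablikim {\it et al.} [BESIII Collaboration], arXiv:2601.01817.
\bibitem{daum} C.~Daum {\it et al.} [ACCMOR Collaboration], Nucl.\ Phys.\ B {\bf 187}, 1 (1981).
\bibitem{watson} K.~M.~Watson, Phys.\ Rev.\ {\bf 95}, 228 (1954).
\bibitem{suzuki} M.~Suzuki, arXiv:0710.5534.
\bibitem{lesniak} L.~Le\'sniak, arXiv:0804.3479 and arXiv:0809.3210.
\bibitem{oller} J.~A.~Oller, Prog.\ Part.\ Nucl.\ Phys.\ {\bf 110}, 103728 (2020).
\bibitem{loewner} K.~L\"owner, Math.\ Z.\ {\bf 38}, 177 (1934).
\bibitem{mayo} A.~J.~Mayo and A.~C.~Antoulas, Linear Algebra Appl.\ {\bf 425}, 634 (2007).
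\bibitem{mikha} M.~Mikhasenko {\it et al.}, JHEP {\bf 08}, 080 (2019).
\bibitem{pdg} S.~Navas {\it et al.} [Particle Data Group], Phys.\ Rev.\ D {\bf 110}, 030001 (2024).
\end{thebibliography}

\end{document}
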